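\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\TE}{\mathrm{TreeExp}}
\newcommand{\pth}{\mathrm{path}}
\newcommand{\one}{\mathbf{1}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\title{The tree exponent of an amenable group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a random spanning tree of the Cayley graph of an infinite amenable
group, and the distance in the tree between the endpoints of a given edge.
The supremum of the orders at which this distance can have a finite moment is
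the tree exponent of Kravaris and Recke, who computed it for lamplighter
groups over $\Z^d$. We determine it for every finitely generated amenable
group: it is the exponent that governs the best isoperimetric ratio of a set
of given diameter. A single invariant spanning tree of the Cayley graph has
all moments below this order. Long edges, Steiner points and non-invariant
laws give no improvement. The proof joins the pieces of a nested F{\o}lner
partition by sparse paths, and uses mass transport to bound the damage that
these paths do to smaller scales.
\end{abstract}

\tableofcontents

\section{Introduction}

A spanning tree is the sparsest connected approximation of a graph, and its
quality can be measured by how far it pulls neighbouring vertices apart.
Alon, Karp, Peleg and West \cite{AKPW} showed that a random tree can do much
better in this respect than any fixed one, and their work began the study of
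low-stretch trees in finite graphs; see \cite{Bartal,FRT,AN}. On the infinite
side, Benjamini, Lyons, Peres and Schramm \cite{BLPS} proved that every
amenable Cayley graph has an invariant random spanning tree. Kravaris and
Recke \cite[Question 1.1]{KR} ask how well a Cayley graph can be approximated
by an invariant random spanning line or tree. In this paper we answer the
question for trees, at the level of exponents, for all amenable groups.

Let $\Gamma$ be an infinite amenable group with identity $o$, and let
$S\not\ni o$ be a finite symmetric generating set. The Cayley graph $G$ has
edges $\{x,xs\}$, where $x\in\Gamma$ and $s\in S$. We write $d$ for its
metric, $B(r)$ for the ball of radius $r$ about $o$, and $V(r)=|B(r)|$. If
$T$ is a tree with vertex set $\Gamma$, the \textbf{stretch} of an edge
$\{u,v\}$ of $G$ is the distance $d_T(u,v)$ in $T$. Following \cite{KR}, the
\textbf{tree exponent} $\TE(\Gamma)$ is the supremum of the $\beta\in(0,1]$
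for which there are a random tree $T$ on $\Gamma$ and a constant $C$ with
\begin{equation}\label{e:def}
 d(u,v)\le C\ \text{ for all edges of $T$},\qquad
 \E\, d_T(u,v)^\beta\le C\ \text{ for all edges of $G$}.
\end{equation}
It is $0$ if there is no such $\beta$. The tree in \eqref{e:def} need not be
a subgraph of $G$, and its law need not be invariant.

The construction of \cite{AKPW} gives $\TE(\Z^d)=1$. Kravaris and Recke
proved that $\TE(\Z_2\wr\Z^d)=1/d$, using explicit F{\o}lner tilings and
embedded Hamming cubes \cite[Theorem 1.10]{KR}. For a general group they
bounded the tree exponent above by the $L^1$-compression exponent, and showed
that this bound is not sharp \cite[Lemma 1.11]{KR}. For spanning lines, they
and Delabie, Koivisto, Le Ma\^itre and Tessera \cite{DKLT} obtained bounds in
terms of the isoperimetric profile. It is noted in \cite{KR} that the lower
bound proved there for lines does not seem to extend to trees.

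Our main result is that, for trees, what matters is the diameter of
F{\o}lner sets. For a finite set $A\subset\Gamma$, let
$\partial A=\{(x,s)\in A\times S: xs\notin A\}$. The
\textbf{isoperimetric profile inside balls}, studied by Tessera
\cite{Tessera}, and its lower exponent are
\[
 J(r)=\max\Big\{\frac{|A|}{|\partial A|}:\varnothing\ne A\subset B(r)\Big\},
 \qquad
 \iota(\Gamma)=\liminf_{r\to\infty}\frac{\log J(r)}{\log r}.
\]

\begin{thm}\label{thm:main}
For every infinite, finitely generated amenable group,
$\TE(\Gamma)=\iota(\Gamma)$.
\end{thm}

Each of the two inequalities holds in a stronger form. The first concerns
the existence of good trees. These can be found inside $G$, for every $S$.

\begin{thm}\label{thm:upper}\ \\
(i) Suppose $\Gamma$ has polynomial growth. Then $\iota(\Gamma)=1$, and $G$
has an invariant random spanning tree $T$ with
\[
 \max_{s\in S}\prob(d_T(o,s)>r)\le r^{-1+o(1)},\quad\text{as $r\to\infty$.}
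\]
(ii) Suppose $\Gamma$ does not have polynomial growth, and
$\iota=\iota(\Gamma)>0$. Then $G$ has an invariant random spanning tree $T$
with
\[
 \max_{s\in S}\prob(d_T(o,s)>r)\le r^{-\iota+o(1)},\quad\text{as $r\to\infty$.}
\]
\end{thm}

The converse holds for a class of objects wider than in \eqref{e:def}. By a
\textbf{tree metric} on $\Gamma$ we mean the restriction to $\Gamma$ of the
path metric of a countable tree with positive edge lengths, whose vertex set
contains $\Gamma$.

\begin{thm}\label{thm:lower}
Let $\varrho$ be a random tree metric on $\Gamma$ with $d\le C_0\varrho$
almost surely. Then for all $r\ge1$,
\[
 \sup_{x\in\Gamma,\,s\in S}\E\min\{\varrho(x,xs),r\}
 \ge\frac{r}{|S|\,J(2C_0r)}.
\]
\end{thm}

Theorem \ref{thm:lower} and Theorem \ref{thm:upper}(i) adapt standard
arguments for finite graphs. The substance of the paper is Theorem
\ref{thm:upper}(ii). It is easy to cut $\Gamma$ into nested cells of diameter
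about $r$, so that an edge is cut with probability about $1/J(r)$. As in
\cite{Bartal,FRT}, such cells define a tree metric of the right quality. They
do not define a spanning tree, because a cell may be disconnected, or may
have intrinsic diameter far larger than $r$. General results on low-stretch
spanning trees do not help. They lose a factor of at least the logarithm of
the number of vertices, and in a group of exponential growth this can be of
order $r$ for a single cell. Nor can one simply build the tree from the
bottom up, moving whole clusters as in \cite{AKPW}. A cluster of radius $r$
that is moved as a unit separates neighbours with probability about $1/J(r)$,
and displaces them by $r$. The product of these is large when $\iota<1$.

We connect each cell through a sparse family of paths, which are allowed to
leave the cell and to cut through the trees built earlier. A vertex $w$ that
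is taken over by such a path disturbs every vertex whose path to the root
passes through $w$. We therefore carry through the induction a bound on the
expected number of these vertices, conditionally on all the larger cells.
The mass transport principle turns this bound into an estimate on the
probability of being disturbed.

Our last theorem evaluates the exponent in some families of groups; see also
Table \ref{tab:exp}. The case $L=\Z_2$, $H=\Z^d$ of part (iii) is the theorem
of Kravaris and Recke.

\begin{thm}\label{thm:examples}\ \\
(i) Infinite polycyclic groups and the Baumslag--Solitar groups $BS(1,n)$
have tree exponent $1$.\\
(ii) If $V(r)\le\exp(Cr^\gamma)$ for all $r\ge1$, with $0<\gamma<1$, then
$\TE(\Gamma)\ge1-\gamma$. In particular, the first Grigorchuk group has tree
exponent at least $0.23$.\\
(iii) Let $H$ be an infinite, finitely generated amenable group, and let $L$
be a non-trivial finite group. If $H$ has polynomial growth of degree $D$,
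then
\[
 \TE(L\wr H)=\frac1D,\qquad \TE(\Z\wr H)=\frac1{D+1}.
\]
Otherwise both exponents are $0$.
\end{thm}

\begin{table}
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l||c}
\textbf{group} & \textbf{tree exponent}\\ \hline\hline
polynomial growth, polycyclic, $BS(1,n)$ & $1$\\ \hline
first Grigorchuk group & $[0.23,\ 1]$\\ \hline
$L\wr H$, with $H$ of growth degree $D$ & $1/D$\\ \hline
$\Z\wr H$, with $H$ of growth degree $D$ & $1/(D+1)$\\ \hline
$L\wr H$ and $\Z\wr H$, with $H$ of superpolynomial growth & $0$\\ \hline
\end{tabular}
\caption{Consequences of Theorem \ref{thm:main}. Here $L$ is finite and
non-trivial.}\label{tab:exp}
\end{table}

We do not determine the optimal tail beyond the factor $r^{o(1)}$. In
particular, our construction says nothing about the optimal tail when
$\iota=0$. The tree in Theorem \ref{thm:upper}(ii) is obtained as a weak
limit, and we do not claim that it is a factor of i.i.d.

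\medbreak
\textbf{Organization of the paper.} Section \ref{sec:def} collects facts
about profiles and invariant forests. In Section \ref{sec:lower} we prove
Theorem \ref{thm:lower}, and deduce Theorem \ref{thm:main} from Theorems
\ref{thm:upper} and \ref{thm:lower}. The two parts of Theorem \ref{thm:upper}
are proved in Sections \ref{sec:poly} and \ref{sec:super}. Theorem
\ref{thm:examples} is proved in Section \ref{sec:examples}.

\medbreak
\textbf{A note on constants.} The letters $C$ and $c$ denote positive
constants that may depend on the group and the generating set, and whose
values can differ between occurrences.

\section{Definitions and background}\label{sec:def}

\subsection{Profiles and growth}

We write $|g|=d(o,g)$ for $g\in\Gamma$.

\begin{lem}\label{lem:profile}\ \\
(i) For finite $A\subset\Gamma$ and $g\in\Gamma$, we have
$|\{a\in A:ag\notin A\}|\le|g|\,|\partial A|$.\\
(ii) For integers $r\ge1$, we have $c\,r/\log V(r)\le J(r)\le2r+1$.
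\end{lem}

\begin{proof}
(i) Write $g=s_1\cdots s_{|g|}$. If $a\in A$ and $ag\notin A$, then
$(as_1\cdots s_{i-1},s_i)\in\partial A$ for some $i$. The index $i$ and this
pair determine $a$.

(ii) For the upper bound, apply (i) with $|g|=2r+1$. For the lower bound,
there is $0\le j<r$ with $V(j+1)/V(j)\le V(r)^{1/r}$. Since
$V(r)^{1/r}\le|S|+1$, we have $V(r)^{1/r}-1\le C\log V(r)/r$. Now use
$|\partial B(j)|\le|S|(V(j+1)-V(j))$.
\end{proof}

By Lemma \ref{lem:profile}, $\iota(\Gamma)$ lies in $[0,1]$ and does not
depend on $S$. We will use Gromov's theorem \cite{Gromov} in the form given
by van den Dries and Wilkie \cite{DW}: if $\liminf V(r)/r^a<\infty$ for some
$a$, then $\Gamma$ is virtually nilpotent. In that case
$cr^D\le V(r)\le Cr^D$ for an integer $D$ and all $r\ge1$ \cite{Bass}. So a
group that does not have polynomial growth satisfies
\begin{equation}\label{e:super}
 \log V(r)/\log r\to\infty,\quad\text{as $r\to\infty$.}
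\end{equation}

\subsection{Rooted forests and mass transport}

The random objects in our constructions are equivariant functions of
independent variables, which $\Gamma$ permutes by left multiplication. A
\textbf{field} is an equivariant family $(b(x))_{x\in\Gamma}$ of non-negative
random variables. The \textbf{mass transport principle} \cite{BLPS},
\cite[Chapter 8]{LP} says that for an equivariant family $f(x,y)\ge0$,
\[
 \E\sum_y f(o,y)=\E\sum_y f(y,o).
\]

A \textbf{rooted forest} $F$ is specified by a set of roots and an arrow from
every other vertex of $G$ to one of its neighbours, such that from any vertex
the arrows lead to a root in a bounded number of steps. The least such bound
is the \textbf{depth}. We write $\pth_F(u)$ for the set of vertices on the
path from $u$ to its root, and $\tau(u)$ for the tree of $u$, which is finite.
If $F$ is equivariant and $g$ is a field, then mass transport gives
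\begin{equation}\label{e:average}
 \E\Big[\frac1{|\tau(o)|}\sum_{y\in\tau(o)}g(y)\Big]=\E\,g(o).
\end{equation}
In particular, $\prob(\text{$o$ is a root})=\E\,|\tau(o)|^{-1}$.

We often use the following observation. If $\gamma$ is a random path of
length at most $\ell$ that is independent of a field $b$, then
\begin{equation}\label{e:indep}
 \E\sum_{w\in\gamma}b(w)\le(\ell+1)\,\E\,b(o).
\end{equation}

\subsection{Voronoi forests}

Let $\rho\ge1$ be an integer, and give the vertices independent uniform
labels. Define a set $N$ by the rule that $x\in N$ if and only if no vertex
of $N$ within distance $\rho$ of $x$ has a smaller label. This recursion is
well defined, since almost surely there is no infinite sequence of vertices
with steps of length at most $\rho$ and decreasing labels. Every vertex is
within distance $\rho$ of $N$. The balls of radius $\rho/2$ about the points
of $N$ are disjoint, so by mass transport
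\begin{equation}\label{e:net}
 \prob(o\in N)\le1/V(\rho/2).
\end{equation}
From each $x\notin N$, draw an arrow to a uniformly chosen neighbour that is
closer to $N$. We call the result a \textbf{$\rho$-Voronoi forest}. Its set
of roots is $N$, and its depth is at most $\rho$.

\section{Lower bounds on the stretch}\label{sec:lower}

The proof uses the familiar decomposition of a tree into random annuli.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
View the tree that defines $\varrho$ as a metric space in which edges are
intervals. Call the distance from $o$ the height. Let $\vartheta$ be uniform
on $[0,r)$ and independent of $\varrho$, and remove all points with height in
$\vartheta+r\Z$. The components induce a partition of $\Gamma$. Each part has
$\varrho$-diameter at most $2r$, so it is a translate of a subset of
$B(2C_0r)$. The heights along the path from $u$ to $v$ fill an interval of
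length at most $\varrho(u,v)$. Therefore, given $\varrho$, the vertices $u$
and $v$ are separated with probability at most $\min\{\varrho(u,v)/r,1\}$.

Let $\Phi\subset\Gamma$ be finite. Summing over the parts $P$, we have
\[
 \frac{|\Phi|}{J(2C_0r)}\le\sum_P|\partial(P\cap\Phi)|
 \le|\partial\Phi|+|\{(x,s)\in\Phi\times S:\text{$x$, $xs$ are separated}\}|.
\]
Take expectations and divide by $|\Phi|$. By amenability,
$|\partial\Phi|/|\Phi|$ can be made arbitrarily small, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}; assuming Theorem \ref{thm:upper}]
Suppose that $T$ satisfies \eqref{e:def}. Then $d\le Cd_T$, and
$\min\{d_T,r\}\le d_T^\beta r^{1-\beta}$. Theorem \ref{thm:lower} gives
$J(2Cr)\ge cr^\beta$ for all $r\ge1$, so $\beta\le\iota(\Gamma)$. Conversely,
the tree in Theorem \ref{thm:upper} satisfies \eqref{e:def} for every
$0<\beta<\iota(\Gamma)$, because its law is invariant.
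\end{proof}

\section{Trees in groups of polynomial growth}\label{sec:poly}

In this case the iterated contraction of \cite{AKPW} suffices. We combine it
with the clustering by exponential shifts of Miller, Peng and Xu \cite{MPX}.

\begin{proof}[Proof of Theorem \ref{thm:upper}(i)]
Lemma \ref{lem:profile}(ii) gives $\iota(\Gamma)=1$. Put
$n_k=\prod_{j=1}^k(2^{j+1}+1)$. We build invariant spanning forests
$F_0\subset F_1\subset\cdots$ of $G$, such that every path in $F_k$ has at
most $n_k$ vertices. The forest $F_0$ has no edges.

Given $F_{k-1}$, let $H$ be the graph obtained from $G$ by contracting its
trees. Set $R=2^k$ and $\lambda=k^32^{-k}$. Give each vertex $a$ of $H$ an
independent exponential variable $\delta_a$ of rate $\lambda$, and let
$\delta'_a\in[0,R)$ be its residue modulo $R$. Assign $\tau\in H$ to the
vertex $a$ that minimizes $d_H(\tau,a)-\delta'_a$. This vertex is almost
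surely unique, and is within distance $R$ of $\tau$. If $\tau\ne a$, then
every neighbour of $\tau$ that is closer to $a$ is also assigned to $a$. Add
a uniformly chosen edge of $G$ that joins $\tau$ to such a neighbour. This
defines $F_k$. A path in $F_k$ visits at most $2R+1$ trees of $F_{k-1}$, so
it has at most $n_k$ vertices.

Condition on $F_{k-1}$, and suppose that $o$ and $s\in S$ lie in different
trees $\tau_1$ and $\tau_2$. Let $\cN$ be the ball of radius $R+1$ about
$\tau_1$ in $H$. Then $|\cN|\le V(n_k)\le e^{Ck^2}$. With probability at
least $1-e^{Ck^2-k^3}$, we have $\delta'=\delta$ on $\cN$. On this event, if
$\tau_1$ and $\tau_2$ are assigned to different vertices, then the two
smallest values of $d_H(\tau_1,a)-\delta_a$, $a\in\cN$, differ by at most
$2$. Condition on which $a$ gives the smallest value, and on the other
shifts. By lack of memory, the difference is stochastically at least an
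exponential variable of rate $\lambda$. Hence $o$ and $s$ remain in different
trees with conditional probability at most
$2\lambda+e^{Ck^2-k^3}\le Ck^32^{-k}$.

It follows that $T=\bigcup_kF_k$ satisfies
\[
 \prob(d_T(o,s)>n_k)\le\prod_{j=1}^kCj^32^{-j}=2^{-k^2/2+O(k\log k)}.
\]
In particular, $T$ is connected. Since $n_{k+1}=2^{k^2/2+O(k)}$, the tail
bound follows.
\end{proof}

\section{Trees in groups of superpolynomial growth}\label{sec:super}

Throughout this section we assume \eqref{e:super} and $\iota>0$. Section
\ref{ssec:cells} sets up the nested partitions. Section \ref{ssec:merge}
defines an operation on forests, and states its properties in Proposition
\ref{prop:merge}. We iterate the operation in Section \ref{ssec:iterate}, and
prove the proposition in Section \ref{ssec:estimates}.

\subsection{Scales and nested partitions}\label{ssec:cells}

For $r\ge2$, let $\rho(r)$ be the least integer $\rho\ge2$ with
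$V(\rho/2)\ge r^{20}$, and put
\[
 \omega(r)=\sup_{t\ge r}\frac{\log\rho(t)}{\log t}.
\]
By \eqref{e:super}, $\omega(r)$ decreases to $0$. Fix $r_0\ge100$ with
$\omega(r_0)\le1/400$, and define
\[
 r_k=r_{k-1}^{1+\sqrt{\omega(r_{k-1})}}\quad(k\ge1),\qquad
 \rho_k=\rho(r_k)\quad(k\ge0).
\]
Then $r_k\le r_{k-1}^2$, and hence
\begin{equation}\label{e:rho}
 \log\rho_k\le2\omega(r_{k-1})\log r_{k-1}
 =2\sqrt{\omega(r_{k-1})}\,\log(r_k/r_{k-1}).
\end{equation}
We record the consequences that we need:
\begin{gather}
 r_k/r_{k-1}\ge\rho_k^{10}\ge2^{10},\qquad \rho_k^{400}\le r_k,
 \label{e:scales}\\
 \frac{\log r_{k+1}}{\log r_k}\to1,\qquad
 \sum_{j=0}^k\log\rho_j=o(\log r_k).\label{e:small}
\end{gather}
For $k\ge1$, choose $A_k\subset B(r_k)$ with $|A_k|/|\partial A_k|=J(r_k)$.
Put
\begin{equation}\label{e:theta}
 \theta_m=\sum_{j\ge m}\frac2{J(r_j)}\le r_m^{-\iota+o(1)}.
\end{equation}
The inequality holds because $\iota>0$ and $r_{j+1}\ge2r_j$.

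Fix an integer $M\ge1$. None of our bounds will depend on it. We define
partitions $\cP_{M+1},\cP_M,\dots,\cP_1$ of $\Gamma$, each refining the one
before, starting with $\cP_{M+1}=\{\Gamma\}$. Take independent uniform
variables $\xi_k(P,z)$, indexed by $1\le k\le M$, by $z\in\Gamma$, and by the
sets $P\subset\Gamma$ that are finite or equal to $\Gamma$. If $x$ lies in
the cell $P$ of $\cP_{k+1}$, let
\[
 z_k(x)=\text{the point $z\in xA_k^{-1}$ at which $\xi_k(P,z)$ is smallest.}
\]
Two points of $P$ belong to the same cell of $\cP_k$ if they have the same
value of $z_k$. This cell lies in $z_k(x)A_k$, so it is finite. Selecting the
first of a random sequence of sets that covers a point is a standard device;
see for example \cite{KT}. It is important for us that different cells $P$
use independent variables. Let $\cQ_k$ be the $\sigma$-field generated by the
maps $z_j$ with $k\le j\le M$. It determines $\cP_m$ for all $m\ge k$.

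\begin{lem}\label{lem:cells}\ \\
(i) The element $z_k(x)^{-1}x$ is uniform on $A_k$, and is independent of
$\cQ_{k+1}$.\\
(ii) A path of length at most $\ell$ that is independent of $\cP_m$ meets
more than one cell of $\cP_m$ with probability at most $\ell\theta_m$.\\
(iii) For any $x,y,z,z'\in\Gamma$,
\[
 \prob\big(z_k(x)=z,\ z_k(y)=z',\
 \text{$x,y$ are in different cells of $\cP_k$}\big)\le2|A_k|^{-2}.
\]
\end{lem}

\begin{proof}
Condition on $\cQ_{k+1}$, and write $X=xA_k^{-1}$ and $Y=yA_k^{-1}$. Part (i)
follows from symmetry.

(ii) Suppose that $y=xs$, and that $x,y$ lie in one cell of $\cP_{k+1}$. They
are separated by $\cP_k$ only if the minimum of $\xi_k$ over $X\cup Y$ is
attained in $X\triangle Y$. Since $|X\triangle Y|\le2|\partial A_k|$, this has
probability at most $2/J(r_k)$. Sum over $k\ge m$ and over the edges of the
path.

(iii) If $x,y$ lie in different cells of $\cP_{k+1}$, then $z_k(x)$ and
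$z_k(y)$ are independent, and (i) applies. Otherwise we may assume $z\ne z'$.
Consider the case where $z$ has the smaller value of $\xi_k$. Then $z$
minimizes $\xi_k$ over $X\cup Y$, and $z\notin Y$. The minimum falls at $z$
with probability at most $|A_k|^{-1}$. Given this, $z'$ minimizes $\xi_k$
over $Y$ with probability at most $|A_k|^{-1}$. The other case is symmetric.
\end{proof}

\subsection{The merging operation}\label{ssec:merge}

A rooted forest is \textbf{coloured at level $k$} if each of its trees is
assigned a cell of $\cP_k$, called its colour. For $m\ge k$, a vertex is
\textbf{$m$-misplaced} if its cell in $\cP_m$ does not contain the colour of
its tree. We say that an equivariant coloured forest $F$ has
\textbf{parameters $(h,q,D,K)$ at level $k$} if the following hold.
\begin{itemize}
\item[(F1)] The depth of $F$ is at most $h$.
\item[(F2)] $\prob(\text{$o$ is a root})\le q$.
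\item[(F3)] $\E\sum_{w\in\pth_F(o)}b(w)\le D\,\E\,b(o)$ for every
$\cQ_k$-measurable field $b$.
\item[(F4)] $\prob(\text{$o$ is $m$-misplaced})\le K\theta_m$ for all
$k\le m\le M$.
\end{itemize}
By mass transport, the left side of (F3) equals
$\E[b(o)\,|\{u:o\in\pth_F(u)\}|]$. So (F3) bounds the expected number of
descendants of $o$, conditionally on $\cQ_k$.

Fix $1\le k\le M$, and write $r=r_k$ and $\rho=\rho_k$. A \textbf{routing}
divides $\Gamma$ into classes. It gives each class a hub and a colour, and
gives each vertex $y$ a path $\gamma(y)$, its \textbf{route}, from $y$ to the
hub of its class. We use two routings. Each comes with a length $\ell$ and a
level $k^+$. Below, \emph{fresh} means independent of the variables $\xi_j$
and of all objects introduced earlier.

\emph{Thinning.} Take a fresh $\rho$-Voronoi forest. The classes are its
trees, the hubs are its roots, and the routes follow its arrows. The colour
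of a class is the cell of $\cP_k$ that contains its hub. Here $\ell=\rho$ and
$k^+=k$.

\emph{Joining.} The classes are the cells of $\cP_k$, and the hub of the
class of $y$ is $z_k(y)$. The hub may lie outside the class. Fix once and for
all a breadth-first spanning tree $\mathcal T$ of $G$ rooted at $o$, and let
$\gamma(y)$ be the path from $y$ to $z_k(y)$ in the translate
$z_k(y)\mathcal T$. The colour of a class is the cell of $\cP_{k+1}$ that
contains it. Here $\ell=r$ and $k^+=k+1$.

Let $n(x)$ be the number of vertices $y$, outside the class of $x$, such that
$\gamma(y)$ meets $\gamma(x)$.

\begin{lem}\label{lem:routing}
Both routings have the following properties.\\
(i) Routes have length at most $\ell$. Two routes of the same class coincide
after they meet.\\
(ii) The route $\gamma(o)$ is independent of $\cQ_{k^+}$.\\
(iii) $\E\,n(o)\le2(\ell+1)^2$.\\
(iv) Let $m\ge k^+$. If $\gamma(x)$ lies in one cell of $\cP_m$, then this
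cell contains the colour of the class of $x$. The probability that the
$\cP_m$-cell of $o$ does not contain the colour of its class is at most
$\rho\theta_m$.
\end{lem}

\begin{proof}
For thinning, (i) and (ii) are immediate, and $n(o)=0$. Part (iv) holds
because the hub lies on the route, and by Lemma \ref{lem:cells}(ii).

For joining, (i) is immediate. In (iv), the $\cP_m$-cell of $x$ always
contains the colour of its class. The path $y^{-1}\gamma(y)$ is a function of
$z_k(y)^{-1}y\in A_k$, so (ii) follows from Lemma \ref{lem:cells}(i). Given
two paths from $o$ of length at most $\ell$, at most $(\ell+1)^2$ translates
of the second meet the first. Summing Lemma \ref{lem:cells}(iii) over these
translates, and over the $|A_k|^2$ choices of the two paths, gives (iii).
\end{proof}

Let $F$ be a forest coloured at level $k$, and take one of the two routings.
We construct a new forest $F'$ as follows. Put $p=r^{-5}$. Give the vertices
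fresh labels $U_y$, uniform on $[0,1]$. Take also a fresh $\rho$-Voronoi
forest, and write $\sigma(u)$ for the path from $u$ to its root in that
forest.

If the smallest label in a tree of $F$ is at most $p$, the vertex carrying it
is the \textbf{port} of the tree. A port $x$ is \textbf{clean} if $\gamma(x)$
is disjoint from the routes of all ports in other classes. Let $W$ be the
union of the routes of the clean ports. If the tree of $u$ has a port $x$,
let $\pi(u)$ be the path in that tree from $u$ to $x$. We call $u$
\textbf{good} if $x$ is clean and $\pi(u)$ avoids the routes of all ports
other than $x$. Every vertex of $\pi(u)$ is then good as well. We call $u$
\textbf{safe} if it is good and $\pth_F(u)\cap W=\varnothing$.

The arrows of $F'$ are given by three rules.
\begin{itemize}
\item[(1)] A vertex of $W$ follows the route of a clean port that passes
through it. If it is the endpoint of this route, it becomes a root.
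\item[(2)] A good vertex $u\notin W$ follows $\pi(u)$.
\item[(3)] Any other vertex $u$ follows $\sigma(u)$. If it is the endpoint of
$\sigma(u)$, it becomes a root.
\end{itemize}
Rule (1) is unambiguous, by cleanness and Lemma \ref{lem:routing}(i). Along a
sequence of arrows the number of the rule never increases. The sequence uses
at most $\rho$ arrows of rule (3), at most twice the depth of $F$ of rule
(2), and at most $\ell$ of rule (1). Hence $F'$ is a rooted forest.

We colour $F'$ at level $k^+$. A tree whose root comes from rule (1) takes
the colour of the corresponding class. A tree whose root comes from rule (3)
takes the cell of $\cP_{k^+}$ that contains its root.

\begin{prop}\label{prop:merge}
Suppose $F$ has parameters $(h,q,D,K)$ at level $k$, with $q\le3r^{-10}$,
$D\le r$ and $K\ge1$.\\
(i) At level $k^+$, the forest $F'$ has parameters
\[
 \big(2h+\ell+\rho,\ q',\ (\rho+1)(2D+\ell+3),\ \rho^5K\big),
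\]
where $q'=2r^{-20}$ for thinning, and $q'=q+r^{-20}$ for joining.\\
(ii) $\prob(\text{$o$ is not safe})\le r^{-2}$.\\
(iii) Let $u$ and $v$ be safe. If they are in the same tree of $F$, then the
path between them in $F$ is contained in $F'$. If their ports are in the same
class, then $u$ and $v$ are in the same tree of $F'$.
\end{prop}

The point of (i) is that the constant $K$ loses only a power of
$\rho=r^{o(1)}$, although the routes have length up to $r$.

\subsection{Proof of Theorem \ref{thm:upper}(ii), assuming Proposition
\ref{prop:merge}}\label{ssec:iterate}

Let $F_0$ be a fresh $\rho_0$-Voronoi forest, with each tree coloured by the
cell of $\cP_1$ that contains its root. For $1\le k\le M$, obtain
$\widetilde F_k$ from $F_{k-1}$ by merging with the thinning routing at level
$k$. Then obtain $F_k$ from $\widetilde F_k$ by merging with the joining
routing at level $k$. Put $K_k=\prod_{j=0}^k\rho_j^{10}$. We claim that
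\begin{equation}\label{e:induction}
 \text{$F_k$ has parameters
 $(2r_k,\ 3r_k^{-20},\ \rho_k^4r_k,\ K_k)$ at level $k+1$.}
\end{equation}
For $k=0$, this follows from \eqref{e:indep}, \eqref{e:net} and Lemma
\ref{lem:cells}(ii).

Assume \eqref{e:induction} for $k-1$, and write $r=r_k$ and $\rho=\rho_k$. We
have $3r_{k-1}^{-20}\le3r^{-10}$. By \eqref{e:scales},
$\rho_{k-1}^4r_{k-1}\le\rho^{-6}r$. So Proposition \ref{prop:merge} applies
to $F_{k-1}$. Using \eqref{e:scales} again,
\[
 4r_{k-1}+2\rho\le r/8,\qquad (\rho+1)(2\rho^{-6}r+\rho+3)\le r.
\]
Hence $\widetilde F_k$ has parameters $(r/8,\,2r^{-20},\,r,\,\rho^5K_{k-1})$
at level $k$, and the proposition applies to it too. Since
\[
 r/4+r+\rho\le2r,\qquad(\rho+1)(3r+3)\le\rho^4r,
\]
we obtain \eqref{e:induction} for $k$.

Now fix $s\in S$ and $1\le k\le M$, and consider the step from
$\widetilde F_k$ to $F_k$. Suppose that $o$ and $s$ are safe, that they lie
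in one cell of $\cP_k$, and that none of $o$, $s$ and their two ports is
$k$-misplaced in $\widetilde F_k$. Then the two ports lie in that same cell.
By Proposition \ref{prop:merge}(iii), $o$ and $s$ are in one tree of $F_k$,
so their distance in $F_k$ is at most $4r_k$.

A port is a uniformly chosen vertex of its tree. So the probability that the
tree of $o$ has a $k$-misplaced port is at most the probability that $o$ is
$k$-misplaced; see \eqref{e:port} below. The conditions above therefore fail
with probability at most $2r_k^{-2}+\theta_k+4K_k\theta_k$.

The path between $o$ and $s$ survives each later step in which both vertices
are safe. One of them is unsafe in some later step with probability at most
$\sum_{j>k}4r_j^{-2}\le r_k^{-2}$. We conclude that
\begin{equation}\label{e:tail}
 \prob\big(d_{F_M}(o,s)>4r_k\big)\le5K_k\theta_k+3r_k^{-2},
 \qquad1\le k\le M,
\end{equation}
where vertices in different trees are at infinite distance.

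Forget the roots, arrows and colours, and let $T$ be a subsequential weak
limit of $F_M$ as $M\to\infty$. It is an invariant random spanning subgraph
of $G$ without cycles. The event in \eqref{e:tail} depends on finitely many
edges, so $T$ satisfies \eqref{e:tail} for every $k\ge1$. By \eqref{e:small}
and \eqref{e:theta}, the right side is at most $r_k^{-\iota+o(1)}$. In
particular, $T$ is almost surely connected. Since $r_{k+1}=r_k^{1+o(1)}$, the
theorem follows. \qed

\subsection{Proof of Proposition \ref{prop:merge}}\label{ssec:estimates}

Write $x$ for the port of the tree of $o$ in $F$. A term involving $x$ is
understood to be zero when there is no port. Let $g$ be a field that depends
only on $F$ with its colours, on the partitions and on the routing. Given
these objects, the vertex of smallest label is uniform in $\tau(o)$. Hence
\eqref{e:average} yields
\begin{equation}\label{e:port}
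 \E\,g(x)\le\E\,g(o).
\end{equation}
Given the same objects, any vertex is a port with probability at most $p$.
For a vertex outside $\tau(o)$, this remains true if we also condition on the
labels in $\tau(o)$. Note that $p(\ell+1)^2\le1$.

\begin{proof}[Proof of Proposition \ref{prop:merge}(ii)]
There are four ways in which $o$ can fail to be safe.

First, there may be no port. As $(1-p)^n\le1/(pn)$, this has probability at
most $\E\,[p|\tau(o)|]^{-1}\le q/p$.

Second, $x$ may fail to be clean. All other ports lie outside $\tau(o)$. So
by \eqref{e:port} and Lemma \ref{lem:routing}(iii), this has probability at
most $p\,\E\,n(x)\le2p(\ell+1)^2$.

For the other two cases, let $b(w)=|\{y:w\in\gamma(y)\}|$. Mass transport
gives $\E\,b(o)\le\ell+1$. For joining, $b$ is $\cQ_k$-measurable. For
thinning, $b$ is independent of $F$, and we may replace it by its mean. In
both cases (F3) gives
\begin{equation}\label{e:load}
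 \E\sum_{w\in\pth_F(o)}b(w)\le D(\ell+1).
\end{equation}

Third, $\pi(o)$ may meet the route of a port other than $x$. We have
$\pi(o)\subset\pth_F(o)\cup\pth_F(x)$. By \eqref{e:port} and \eqref{e:load},
this has probability at most $2pD(\ell+1)$.

Fourth, $\pth_F(o)$ may meet $W$. By \eqref{e:load}, this has probability at
most $pD(\ell+1)$.

The sum of the four bounds is at most $3r^{-5}+5r^{-5}(r+1)^2\le r^{-2}$,
since $r\ge100$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:merge}(iii)]
The path in $F$ between $u$ and $v$ lies in $\pi(u)\cup\pi(v)$, so its
vertices are good. It also lies in $\pth_F(u)\cup\pth_F(v)$, so it avoids
$W$. Each of its edges is therefore retained, as the arrow that rule (2)
gives to the endpoint farther from the port.

For the second claim, the arrows from a good vertex $u$ follow $\pi(u)$ until
they reach $W$. At that point they are on the route of the port of $u$, and
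they follow this route to its hub.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:merge}(i)]
Condition (F1) was checked when we defined $F'$.

\emph{Condition (F2).} By \eqref{e:net}, roots from rule (3) have density at
most $r^{-20}$. For thinning, the same bound holds for the hubs. For joining,
each root from rule (1) is the hub of a port, and each tree of $F$ has at
most one port. By mass transport, these roots have density at most $q$.

For the last two conditions, let $\cA$ be the union of $W$ and the set of
good vertices. The arrows of $F'$ from $o$ follow $\sigma(o)$ until they
reach $\cA$ or a root, and they never leave $\cA$. The set $\cA$, the arrows
on it, and the colours of the trees that meet it are defined without
reference to $\sigma$. So they are independent of $\sigma$, jointly with
$\cQ_1$.

\emph{Condition (F3).} Let $b$ be a $\cQ_{k^+}$-measurable field, and put
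\[
 g(w)=\one_{\{w\in\cA\}}\sum_{y\in\pth_{F'}(w)}b(y).
\]
By \eqref{e:indep},
\begin{equation}\label{e:F3}
 \E\sum_{y\in\pth_{F'}(o)}b(y)
 \le\E\sum_{w\in\sigma(o)}\big(b(w)+g(w)\big)
 \le(\rho+1)\big(\E\,b(o)+\E\,g(o)\big).
\end{equation}
Lemma \ref{lem:routing}(ii) and \eqref{e:indep} give
$\E\sum_{y\in\gamma(o)}b(y)\le(\ell+1)\E\,b(o)$. If $o$ is good, then
\[
 \pth_{F'}(o)\subset\pth_F(o)\cup\pth_F(x)\cup\gamma(x).
\]
By \eqref{e:port} and (F3) for $F$, this case contributes at most
$(2D+\ell+1)\E\,b(o)$ to $\E\,g(o)$. If $o\in W$, then $\pth_{F'}(o)$ is part
of the route of a port. By mass transport, this case contributes at most
\begin{align*}
 \E\sum_{v}\one_{\{\text{$v$ is a port},\ o\in\gamma(v)\}}
 \sum_{y\in\gamma(v)}b(y)
 &\le(\ell+1)\,\E\Big[\one_{\{U_o\le p\}}\sum_{y\in\gamma(o)}b(y)\Big]\\
 &\le p(\ell+1)^2\,\E\,b(o)\le\E\,b(o).
\end{align*}
Substituting these bounds in \eqref{e:F3} gives the constant
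$(\rho+1)(2D+\ell+3)$.

\emph{Condition (F4).} Let $k^+\le m\le M$. Let $g(w)$ now be the indicator
that $w\in\cA$ and that $w$ is $m$-misplaced in $F'$. If $o$ is $m$-misplaced
in $F'$, then either $\sigma(o)$ meets two cells of $\cP_m$, or $g(w)=1$ for
some $w\in\sigma(o)$. By Lemma \ref{lem:cells}(ii) and \eqref{e:indep},
\begin{equation}\label{e:F4}
 \prob(\text{$o$ is $m$-misplaced in $F'$})
 \le\rho\theta_m+(\rho+1)\,\E\,g(o).
\end{equation}
Suppose that $g(o)=1$ and that $o$ is good. Then $o$ is $m$-misplaced in $F$,
or $x$ is $m$-misplaced in $F$, or the $\cP_m$-cell of $x$ does not contain
the colour of its class. By \eqref{e:port} and Lemma \ref{lem:routing}(iv),
this has probability at most $(2K+\rho)\theta_m$.

Suppose instead that $g(o)=1$ and $o\in W$. By Lemma \ref{lem:routing}(iv),
$o$ lies on the route of a port, and this route meets two cells of $\cP_m$.
By mass transport, Lemma \ref{lem:routing}(ii) and Lemma \ref{lem:cells}(ii),
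the probability of this is at most
\[
 (\ell+1)\,\prob\big(U_o\le p,\ \text{$\gamma(o)$ meets two cells of $\cP_m$}\big)
 \le p(\ell+1)\ell\,\theta_m\le\theta_m.
\]
So \eqref{e:F4} is at most $(\rho+1)(2K+\rho+2)\theta_m$. Since $\rho\ge2$
and $K\ge1$, this is at most $\rho^5K\theta_m$.
\end{proof}

\begin{rem}
If $\Gamma$ has exponential growth, then $\omega(r)$ is of order
$\log\log r/\log r$. By \eqref{e:rho}, both $\log K_k$ and
$\log(r_{k+1}/r_k)$ are then $O(\sqrt{\log r_k\log\log r_k})$. So if
$J(r)\ge cr^\alpha$ for some $\alpha>0$, then \eqref{e:tail} gives, for large
$r$,
\[
 \prob(d_T(o,s)>r)\le r^{-\alpha}\exp\big(C\sqrt{\log r\,\log\log r}\big).
\]
\end{rem}

\section{Exponents of particular groups}\label{sec:examples}

By Theorem \ref{thm:main}, it suffices to estimate $J$, and we may use any
generating set.

\begin{proof}[Proof of Theorem \ref{thm:examples}(i),(ii)]
Tessera \cite{Tessera} proved that polycyclic groups and the groups $BS(1,n)$
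contain, for every $j\ge1$, a non-empty set $A\subset B(Cj)$ with
$|\partial A|\le C|A|/j$. Hence $\iota=1$, which gives (i).

Part (ii) follows from Lemma \ref{lem:profile}(ii). For the first Grigorchuk
group one can take $\gamma=0.77$, by the growth bound of Bartholdi
\cite{Bartholdi}.
\end{proof}

The upper bound in part (iii) uses a pruning argument of the kind that
Erschler \cite{Erschler} used for F{\o}lner functions of wreath products.

\begin{proof}[Proof of Theorem \ref{thm:examples}(iii)]
Write elements as pairs $(f,h)$, where $f$ is a finitely supported lamp
configuration on $H$, and $h\in H$ is the position of the lamplighter. A
generator either moves the lamplighter by a generator of $H$, or changes the
lamp at the current position. In the second case, the lamp is changed by any
non-trivial element of $L$, or by $\pm1$ if the lamp group is $\Z$. Let
$B_H$ and $V_H$ denote the balls and the growth function of $H$. Put
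$\kappa=0$ for the lamp group $L$, and $\kappa=1$ for the lamp group $\Z$.

Suppose first that $H$ has growth degree $D$, and let $n\ge1$. There is
$n\le j<2n$ with $V_H(j+1)-V_H(j)\le V_H(2n)/n\le CV_H(j)/n$. Let $A$ consist
of the pairs $(f,h)$ such that $h$ and the support of $f$ lie in $B_H(j)$.
When $\kappa=1$, require also that $|f|\le n$ everywhere. Then
$|\partial A|\le C|A|/n$. A tour of a spanning tree of $B_H(j)$ shows that
$A\subset B(Cn^{D+\kappa})$. Hence $\iota\ge1/(D+\kappa)$.

For the converse, let $H$ be arbitrary. Let $A\subset B(r)$ attain $J(r)$,
and suppose that $n=\lfloor J(r)/30\rfloor\ge1$. Put $N=V_H(n)$. For
$y\in B_H(n)$, let $t_y$ be the element that changes only the lamp at $y$,
and leaves the lamplighter at the identity. The change is by a fixed
non-trivial element if $\kappa=0$, and by $n$ if $\kappa=1$. Then
$|t_y|\le3n$.

Form a multigraph on $A$, with an edge between $a$ and $at_y$ for each pair
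$(a,y)$ such that both points lie in $A$. By Lemma \ref{lem:profile}(i), it
has at least $0.9N|A|$ edges. Repeatedly delete vertices of degree less than
$0.9N$. This cannot remove all the edges, so we are left with a non-empty set
$A'$ of minimum degree at least $0.9N$. Each $y$ accounts for at most two
edges at a vertex. So for every $a\in A'$ there are at least $0.45N$ values
of $y$ for which $at_y$ or $at_y^{-1}$ belongs to $A'$.

We can therefore walk in $A'$ for $\lceil0.45N\rceil$ steps, using a new
value of $y$ each time. These steps change distinct lamps. The endpoints of
the walk are thus at distance at least $0.45Nn^\kappa$, and
\[
 0.45\,n^\kappa\,V_H(n)\le2r.
\]
If $H$ has growth degree $D$, this gives $J(r)\le Cr^{1/(D+\kappa)}$.
Otherwise, \eqref{e:super} for $H$ gives $J(r)\le r^{o(1)}$.
\end{proof}

\end{document}
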